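\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Exceptional times of compact support for superprocesses:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric $\alpha$-stable superprocess on $\R^d$ has full support at almost every time before extinction. Hong and Mytnik showed, first for $\alpha<2/3$ and recently for all $\alpha<2$, that the times at which the support is compact and nonempty are dense and have Hausdorff dimension one. They also showed that the support lies in any given neighborhood of the extinction point on a set of times of dimension one. We give a short and elementary proof of both results, valid for every conservative Feller spatial motion. The mass that leaves a ball is recorded on a time grid and sent through a single-server queue. This compares an arbitrarily irregular immigration with one of constant rate.
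\end{abstract}

\section{Introduction}

Let $M_F$ denote the finite measures on $\R^d$, with the weak topology, and write $\mu(\phi)=\int\phi\,d\mu$. Let $Y$ be a conservative Feller process on $\R^d$ with c\`adl\`ag paths, laws $P^x$ and generator $(\cA,\cD(\cA))$. The Dawson--Watanabe superprocess with spatial motion $Y$ is the continuous $M_F$-valued strong Markov process $X$ such that, for $\phi\in\cD(\cA)$,
\begin{align}\label{mp}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s(\cA\phi)\,ds
\end{align}
is a continuous martingale with quadratic variation $\int_0^tX_s(\phi^2)\,ds$; see Section II.5 of \cite{Per02}. We write $\P_\mu$ for its law when $X_0=\mu$, and $\zeta=\inf\{t\geq0:X_t=0\}$ for its extinction time. The closed support of a measure $\mu$ is denoted by $S(\mu)$, and $B(x,r)$ is the open ball with center $x$ and radius $r$.

Jumps of $Y$ spread the population over the whole space at once. For stable motions the statement is as follows; other motions are treated in \cite{Per90} and \cite{EP91}.

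\begin{thmx}[Perkins \cite{Per90}]\label{tA}
If $Y$ is symmetric $\alpha$-stable with $0<\alpha<2$ and $t>0$ is fixed, then $S(X_t)=\R^d$ almost surely on $\{X_t\neq0\}$.
\end{thmx}

In this case the set of exceptional times
\[
H=\{t>0:S(X_t)\text{ is compact and nonempty}\}
\]
has Lebesgue measure zero. Perkins conjectured that it is not empty. The first progress came from the behavior of $X$ at extinction.

\begin{thmx}[Tribe \cite{Tri92}]\label{tB}
If $X_0\neq0$, there is an $\R^d$-valued random variable $F$ such that, almost surely, $X_t/X_t(1)\to\delta_F$ weakly as $t\uparrow\zeta$.
\end{thmx}

For a closed set $K\subseteq\R^d$ put
\[
H(K)=\{t>0:\emptyset\neq S(X_t)\subseteq K\},\qquad\text{and let}\quad H^r_x=H\big(\overline{B(x,r)}\big).
\]
Tribe proved that $H^r_F$ accumulates at $\zeta$ when $\cA$ is bounded, and for the stable motion with $d=1$ and $\alpha<1/2$. Hong and Mytnik \cite{HM22} proved the two theorems below for the stable motion with $d=1$ and $\alpha<2/3$. In \cite{HM26} they extended both to all $d\geq1$ and $\alpha\in(0,2)$. The purpose of this paper is to give a simpler proof.

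\begin{theorem}\label{t1}
Let $X$ be a superprocess on $\R^d$ with a conservative Feller spatial motion, starting from $X_0\neq0$. Then $\P_{X_0}$-a.s.,
\[
\dim\big(H\cap(s,t)\big)=1\quad\text{for all }0\leq s<t\leq\zeta.
\]
In particular, $H$ is a.s.\ dense in $[0,\zeta]$ with $\dim(H)=1$, and for every $t\geq0$,
\[
\P_{X_0}\Big(\bigcap_{N=1}^\infty\Big\{\dim\big(H\cap(t,t+N^{-1})\big)=1\Big\}\,\Big|\,X_t\neq0\Big)=1.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $X$ be as in Theorem \ref{t1} and $F$ as in Theorem \ref{tB}. Then $\P_{X_0}$-a.s.,
\[
\dim\big(H^r_F\cap(\zeta-N^{-1},\zeta)\big)=1\quad\text{for all }r>0\text{ and }N\geq1.
\]
\end{theorem}

\begin{remark}
Every L\'evy process is a conservative Feller process, so these statements contain Theorems 1.1 and 1.2 of both \cite{HM22} and \cite{HM26}. The extension to general motions seems to be new. It is a by-product of the proof, which uses $Y$ only through the probability of leaving a ball.
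\end{remark}

The general plan is that of \cite{HM22}. Mass that leaves a ball is regarded as immigrating into a second population, and one looks for times at which that population is extinct. The immigration is small if the ball is large or if $X$ is about to die, but it may be very irregular in time. In \cite{HM22} its rate is bounded by means of fourth moments and Dirichlet heat kernel estimates, and the second population is then compared with a squared Bessel process. The bound on the rate requires $\alpha<2/3$.

The closest work to ours is \cite{HM26}, to which we owe the insight that a first moment bound on the \emph{total} immigration is enough. There $X$ is decomposed, through martingale problems, into a killed superprocess and a superprocess with immigration. A two-point estimate for Feller's diffusion with general immigration, a maximal inequality and a weak limit of random measures give many zeros with positive probability. A localization argument with excursions then raises this probability close to one.

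Two devices shorten the proof. First, we inspect the population only on a time grid. The decomposition is then just the branching property, and no killed process or immigration process has to be constructed. Second, we let the immigrants wait in a queue that releases them at a small constant rate. When the queue is empty, everyone who has arrived has been released. If at such a time all the delayed families are dead, then so are the original ones, which started earlier. The total time for which the queue is busy is proportional to the total immigration, however irregular that is. All that remains is a classical computation for homogeneous Poisson intervals, and it gives a probability close to one directly.

The ingredients have their own history. The grid decomposition is a discrete form of Dynkin's exit measures \cite{Dyn91}. The queue is Lindley's \cite{Lin52}, and its idle times correspond to the good times that \cite{HM26} obtains from the rising sun lemma. Sets left uncovered by Poisson intervals were introduced by Mandelbrot \cite{Man72}; see also \cite{FFS85}, and see \cite{FUB14} for their relation to branching with immigration. The computation in the Appendix is the usual second moment method for random coverings \cite{Kah85}, combined with the energy method in the form given in \cite{MP10}.

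\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} proves both theorems from one lemma on finitely many independent lifetimes. Section \ref{s3} proves that lemma with the queue. The computation for homogeneous Poisson intervals is in the Appendix.

\medskip
\noindent{\bf Notation.} The Lebesgue measure of $A\subseteq\R$ is $|A|$, and its Hausdorff dimension is $\dim(A)$. For $0<\gamma<1$ we use the Hausdorff content
\[
\Lambda_\gamma(A)=\inf\Big\{\sum_i|I_i|^\gamma:\ I_1,I_2,\dots\text{ are open intervals covering }A\Big\}.
\]
If $\Lambda_\gamma(A)>0$, then $\dim(A)\geq\gamma$. The random time sets below are countable unions of random compact sets. The content of a compact set is determined by finite covers with rational intervals, so the events we consider are measurable.

\section{Proof of the main results}\label{s2}

We need three standard facts about $X$ (Section II.5 of \cite{Per02}). The first is the branching property: the sum of independent superprocesses started from $\mu$ and $\mu'$ is a superprocess started from $\mu+\mu'$. The other two are
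\begin{align}
\E_\mu X_t(f)&=\int E^x f(Y_t)\,\mu(dx)\quad\text{for bounded Borel }f,\label{mean}\\
\P_\mu(\zeta\leq t)&=\exp(-2\mu(1)/t)\quad\text{for }t>0.\label{ext}
\end{align}
Recall also that $X_t=0$ for all $t\geq\zeta$. For a closed set $K$, define
\[
\rho_K=\inf\{s\geq0:Y_s\notin K\},\qquad p(\mu,K,T)=\int P^x(\rho_K\leq T)\,\mu(dx).
\]

\subsection{Decomposition of the superprocess on a time grid}

Fix $\mu\in M_F$, a closed set $K$ and an integer $n\geq1$. Put $h=1/n$. The indices $j,k$ range over $\{0,\dots,n-1\}$.

Define a Markov chain $U=(U_k)$ in $M_F$ as follows: $U_0=\mu$, and $U_{k+1}$ is obtained by running the superprocess for time $h$ from the restriction $U_k|_K$. The mass removed at step $k$ is
\[
a_k=U_k(K^c).
\]
Given the whole chain $U$, let $W^0,\dots,W^{n-1}$ be independent superprocesses with $W^j_0=U_j|_{K^c}$. Set
\begin{align}\label{dec}
X'_k=U_k+\sum_{j<k}W^j_{(k-j)h}.
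\end{align}

\begin{lemma}\label{l1}
The sequence $(X'_k)$ has the law of $(X_{kh})$ under $\P_\mu$. Moreover,
\[
\E\sum_ka_k\leq p(\mu,K,1).
\]
\end{lemma}

\begin{proof}
Let $\cG_k$ be generated by $U_i$ and $W^j_{(i-j)h}$ for $j\leq i\leq k$. The conditional law of these variables given $U$ depends only on $U_0,\dots,U_k$, so they carry no further information about $U_{k+1}$. Hence, given $\cG_k$, the measures
\[
U_{k+1}\quad\text{and}\quad W^j_{(k+1-j)h},\ j\leq k,
\]
arise by running independent superprocesses for time $h$ from
\[
U_k|_K\quad\text{and}\quad W^j_{(k-j)h},\ j\leq k.
\]
The first list sums to $X'_{k+1}$ and the second to $X'_k$. By the branching property, $(X'_k)$ is a Markov chain with the same transitions as $(X_{kh})$. Both start from $\mu$.

By \eqref{mean} and induction,
\[
\E U_k(f)=\int E^x\big[f(Y_{kh});\,Y_{jh}\in K\text{ for all }j<k\big]\,\mu(dx).
\]
Take $f=1_{K^c}$ and sum over $k$. The events that appear are disjoint and contained in $\{\rho_K\leq1\}$, which gives the bound.
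\end{proof}

Let $\zeta_j$ be the extinction time of $W^j$. By \eqref{ext}, conditionally on $U$,
\begin{align}\label{life}
\zeta_0,\dots,\zeta_{n-1}\text{ are independent, and }\P(\zeta_j\leq t)=e^{-2a_j/t}\text{ for }t>0.
\end{align}
Call an index $k$ \emph{clear} if
\begin{align}\label{clear}
a_k\leq h\qquad\text{and}\qquad\zeta_j\leq(k-j)h\ \text{ for all }j<k,
\end{align}
and let $\cC$ be the union of the intervals $[kh,(k+1)h)$ over all clear $k$. If $k$ is clear, the sum in \eqref{dec} vanishes, and so
\begin{align}\label{small}
X'_k(K^c)=a_k\leq h.
\end{align}
The next lemma says that there are many clear indices. Its proof is given in Section \ref{s3}.

\begin{lemma}\label{l2}
For any $\gamma,\eps\in(0,1)$ there are $\delta,\eta>0$ with the following property. Let $n\geq1$, let $a_0,\dots,a_{n-1}\geq0$ be numbers with $\sum_ja_j\leq\delta$, and let $(\zeta_j)$ satisfy \eqref{life}. Then
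\[
\P\big(\Lambda_\gamma(\cC)\geq\eta\big)\geq1-\eps.
\]
\end{lemma}

Letting $n\to\infty$ yields the estimate from which both theorems follow.

\begin{proposition}\label{p}
For any $\gamma,\eps\in(0,1)$ there is $\kappa>0$, depending only on $\gamma$ and $\eps$, such that the following holds. If $\mu\in M_F$, $K$ is closed, $T>0$ and $p(\mu,K,T)\leq\kappa T$, then
\[
\P_\mu\Big(\dim\big(H(K)\cap(0,T)\big)\geq\gamma\Big)\geq1-2\eps-e^{-2\mu(1)/T}.
\]
\end{proposition}

\begin{proof}
Take $\delta,\eta$ from Lemma \ref{l2} and put $\kappa=\eps\delta$. By \eqref{mp}, $(X_{Tt}/T)_{t\geq0}$ is the superprocess with motion $(Y_{Tt})_{t\geq0}$ started from $\mu/T$. Since $\kappa$ does not depend on the motion, we may assume $T=1$.

For $n\geq1$ and $h=1/n$, let $Z_n$ be the union of the intervals $[kh,(k+1)h)$, $0\leq k<n$, for which $X_{kh}(K^c)\leq h$. By Lemma \ref{l1} and \eqref{small}, $Z_n$ has the law of a set that contains $\cC$. By Lemma \ref{l1} and Markov's inequality, $\P(\sum_ja_j>\delta)\leq\eps$. Applying Lemma \ref{l2} conditionally on $U$, we get
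\[
\P_\mu\big(\Lambda_\gamma(Z_n)\geq\eta\big)\geq1-2\eps\quad\text{for every }n.
\]
So with probability at least $1-2\eps$, we have $\Lambda_\gamma(Z_n)\geq\eta$ for infinitely many $n$.

On this event, let $O$ be a union of open intervals $I_i$ that covers
\[
Z=\{t\in[0,1]:X_t(K^c)=0\}.
\]
Then $Z_n\subseteq O$ for all large $n$. Indeed, otherwise there are points $t_n\in Z_n\setminus O$ converging along a subsequence to some $t\in[0,1]\setminus O$. Since $X$ is weakly continuous and $K^c$ is open, along this subsequence
\[
X_t(K^c)\leq\liminf X_{\lfloor nt_n\rfloor/n}(K^c)=0,
\]
which contradicts $Z\subseteq O$. It follows that $\sum_i|I_i|^\gamma\geq\eta$. Thus $\Lambda_\gamma(Z)\geq\eta$ and $\dim(Z)\geq\gamma$. Finally, $Z\cap(0,1)=H(K)\cap(0,1)$ unless $\zeta\leq1$, which has probability $e^{-2\mu(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Fix $\mu\neq0$, $T>0$ and $\gamma\in(0,1)$. The paths of $Y$ are bounded on bounded time intervals, so $p(\mu,\overline{B(0,R)},T)\to0$ as $R\to\infty$. For every $\eps$, Proposition \ref{p} therefore applies to some closed ball $K$, and $H(K)\subseteq H$. Hence
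\[
\P_\mu\Big(\dim\big(H\cap(0,T)\big)\geq\gamma\Big)\geq1-e^{-2\mu(1)/T}.
\]
The left side is nondecreasing in $T$, and the right side tends to $1$ as $T\downarrow0$. So the left side equals $1$ for every $T$. Letting $\gamma\uparrow1$ gives $\dim(H\cap(0,T))=1$, $\P_\mu$-a.s.

By the Markov property, $\P_{X_0}$-a.s.\ we have $\dim(H\cap(s,t))=1$ for all rationals $0\leq s<t$ with $s<\zeta$. Every nonempty open subinterval of $(0,\zeta)$ contains such an interval, which proves the first assertion. The others follow because $\{X_t\neq0\}=\{t<\zeta\}$.\qed

\subsection{Proof of Theorem \ref{t2}}

Let $B$ be an open ball and $K=\overline B$. We first note that for probability measures $\pi_m$,
\begin{align}\label{feller}
\text{if }\pi_m\to\delta_y\text{ with }y\in B\text{, and }T_m\to0,\text{ then }p(\pi_m,K,T_m)\to0.
\end{align}
To see this, take a continuous $g$ with $0\leq g\leq1_B$ and $g(y)=1$. Given $\lambda>0$, the Feller property provides $f\in\cD(\cA)$ with $\|f-g\|_\infty\leq\lambda$. By right continuity, $g(Y_{\rho_K})=0$ on $\{\rho_K<\infty\}$. So Dynkin's formula gives
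\[
g(x)-\lambda\leq f(x)\leq E^xf(Y_{\rho_K\wedge T})+T\|\cA f\|_\infty\leq P^x(\rho_K>T)+\lambda+T\|\cA f\|_\infty.
\]
Thus $p(\pi_m,K,T_m)\leq1-\pi_m(g)+2\lambda+T_m\|\cA f\|_\infty\to2\lambda$, and \eqref{feller} follows.

For integers $m>1/X_0(1)$, let $\tau_m=\inf\{t\geq0:X_t(1)=1/m\}$. The total mass is continuous and $\zeta<\infty$ a.s., so $\tau_m<\zeta$ and $\tau_m\uparrow\zeta$. By Theorem \ref{tB}, $mX_{\tau_m}\to\delta_F$ a.s. Fix $\gamma,\eps\in(0,1)$, take $\kappa$ from Proposition \ref{p}, and define the events
\[
\Gamma_m=\big\{p(X_{\tau_m},K,\eps/m)\leq\kappa\eps/m\big\},\qquad D_m=\big\{\dim\big(H(K)\cap(\tau_m,\zeta)\big)<\gamma\big\}.
\]
Since $H(K)\subseteq(0,\zeta)$, the strong Markov property at $\tau_m$ and Proposition \ref{p} with $T=\eps/m$ give
\[
\P_{X_0}(\Gamma_m\cap D_m)\leq2\eps+e^{-2/\eps}\leq3\eps.
\]
By \eqref{feller} with $\pi_m=mX_{\tau_m}$, almost surely on $\{F\in B\}$ the event $\Gamma_m$ occurs for all large $m$. The events $D_m$ increase with $m$. Fatou's lemma now yields
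\[
\P_{X_0}\Big(\{F\in B\}\cap\bigcup_mD_m\Big)\leq\liminf_{m\to\infty}\P_{X_0}(\Gamma_m\cap D_m)\leq3\eps.
\]
Let $\eps\downarrow0$ and then $\gamma\uparrow1$. We find that a.s.\ on $\{F\in B\}$,
\[
\dim\big(H(\overline B)\cap(\tau_m,\zeta)\big)=1\quad\text{for all }m.
\]
This holds simultaneously for all balls $B$ with rational center and radius. For every $r>0$, one of them satisfies $F\in B\subseteq B(F,r)$, and then $H(\overline B)\subseteq H^r_F$. As $\tau_m\uparrow\zeta$, the theorem follows.\qed

\section{Delaying the immigration}\label{s3}

We now prove Lemma \ref{l2}. For $\theta\in(0,1)$, let $\Pi$ be a Poisson point process on $[0,\infty)\times(0,\infty)$ with intensity $\theta\,ds\,\ell^{-2}d\ell$. A point $(s,\ell)$ stands for a family that starts at time $s$ and lives for time $\ell$. Let
\[
\cR=[0,1)\setminus\bigcup_{(s,\ell)\in\Pi,\ \ell>h}(s,s+\ell)
\]
be the set of times at which no family with lifetime greater than $h$ is alive. The following property of this set is checked in Appendix \ref{app}.

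\begin{lemma}\label{l3}
For any $\gamma,\eps\in(0,1)$ there are $\theta\in(0,1)$ and $\eta>0$ such that, for every $h>0$ and every finite union of intervals $G\subseteq[0,1)$ with $|G|\geq1/2$,
\[
\P\big(\Lambda_\gamma(\cR\cap G)\geq\eta\big)\geq1-\eps.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Take $\theta,\eta$ from Lemma \ref{l3} and put $\delta=\theta/8$.

{\it Step 1: the queue.} Customer $j$ arrives at time $jh$ and needs service time $4a_j/\theta$. Customers are served in order, so the service interval $J_j=[b_j,e_j)$ is given by
\[
b_0=0,\qquad e_j=b_j+4a_j/\theta,\qquad b_{j+1}=\max\{(j+1)h,\,e_j\}.
\]
These intervals are deterministic and disjoint, and their total length is at most $4\delta/\theta=1/2$. So the set of idle times $G=[0,1)\setminus\bigcup_jJ_j$ has $|G|\geq1/2$.

{\it Step 2: the lifetimes.} With the convention $\sup\emptyset=0$, put
\[
\zeta_j=\tfrac12\sup\{\ell:(s,\ell)\in\Pi,\ s\in J_j\}.
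\]
These variables are independent, and $\P(\zeta_j\leq t)=\exp(-\theta|J_j|/(2t))=e^{-2a_j/t}$. They satisfy \eqref{life}, so we may use them to define $\cC$.

{\it Step 3: the inclusion $\cR\cap G\subseteq\cC$.} Let $t\in\cR\cap G$, with $kh\leq t<(k+1)h$. Since $t\notin J_j$, the inequality $b_j\leq t$ implies $e_j\leq t$. If $j<k$, this in turn implies $b_{j+1}\leq t$. Starting from $b_0=0$, we obtain
\[
jh\leq b_j\leq e_j\leq t\quad\text{for all }j\leq k.
\]
In particular, $a_k\leq|J_k|\leq t-kh\leq h$. Next let $j<k$ and $(s,\ell)\in\Pi$ with $s\in J_j$, so that $jh\leq s<t$. As $t\in\cR$, either $\ell\leq h$ or $\ell\leq t-s$. In both cases
\[
\ell\leq(k+1-j)h\leq2(k-j)h.
\]
Hence $\zeta_j\leq(k-j)h$. This verifies \eqref{clear}, so $t\in\cC$.

Lemma \ref{l3} now gives $\P(\Lambda_\gamma(\cC)\geq\eta)\geq1-\eps$.
\end{proof}

\begin{remark}
For $h=0$, the set $\cR$ has the law of the zero set in $[0,1)$ of a squared Bessel process of dimension $2\theta$ started from $0$ (see \cite{FFS85,FUB14}); we do not use this fact. It shows that Step 3 is a form of the Bessel comparison of \cite{HM22}. No bound on the immigration rate is needed, because the comparison is claimed only while the queue is idle.
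\end{remark}

\begin{thebibliography}{99}

\bibitem{Dyn91} E.~B. Dynkin. Branching particle systems and superprocesses. {\it Ann. Probab.} {\bf 19} (1991), 1157--1194.

\bibitem{EP91} S.~N. Evans and E. Perkins. Absolute continuity results for superprocesses with some applications. {\it Trans. Amer. Math. Soc.} {\bf 325} (1991), 661--681.

\bibitem{FFS85} P.~J. Fitzsimmons, B. Fristedt and L.~A. Shepp. The set of real numbers left uncovered by random covering intervals. {\it Z. Wahrsch. Verw. Gebiete} {\bf 70} (1985), 175--189.

\bibitem{FUB14} C. Foucart and G. Uribe Bravo. Local extinction in continuous-state branching processes with immigration. {\it Bernoulli} {\bf 20} (2014), 1819--1844.

\bibitem{HM22} J. Hong and L. Mytnik. Exceptional times for the instantaneous propagation of superprocess. arXiv:2207.11705 (2022). See also arXiv:2311.13757. As reported in \cite{HM26}, the published version covers all $d\geq1$ for $\alpha<2/3$.

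\bibitem{HM26} J. Hong and L. Mytnik. Exceptional times of compact support for $\alpha$-stable superprocesses. arXiv:2610.34757 (2026).

\bibitem{Kah85} J.-P. Kahane. {\it Some Random Series of Functions}, 2nd edition. Cambridge University Press, 1985.

\bibitem{Lin52} D.~V. Lindley. The theory of queues with a single server. {\it Proc. Cambridge Philos. Soc.} {\bf 48} (1952), 277--289.

\bibitem{Man72} B.~B. Mandelbrot. Renewal sets and random cutouts. {\it Z. Wahrsch. Verw. Gebiete} {\bf 22} (1972), 145--157.

\bibitem{MP10} P. M\"orters and Y. Peres. {\it Brownian Motion}. Cambridge University Press, 2010.

\bibitem{Per90} E. Perkins. Polar sets and multiple points for super-Brownian motion. {\it Ann. Probab.} {\bf 18} (1990), 453--491.

\bibitem{Per02} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In {\it Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

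\bibitem{Tri92} R. Tribe. The behavior of superprocesses near extinction. {\it Ann. Probab.} {\bf 20} (1992), 286--311.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{l3}}\label{app}

For $0\leq t<1$, the number of removed intervals that contain $t$ is a Poisson variable, and
\[
q(t):=\P(t\in\cR)=\exp\Big(-\theta\int_0^t\frac{du}{u\vee h}\Big).
\]
Let $0\leq s<t<1$. If $s\in\cR$, no removed interval that starts before $s$ contains $t$. The intervals that start in $[s,t)$ are independent of the earlier ones. Hence
\begin{align}\label{two}
\frac{\P(s,t\in\cR)}{q(s)q(t)}=\frac{q(t-s)}{q(t)}\leq\exp\Big(\theta\int_{t-s}^t\frac{du}{u}\Big)\leq(t-s)^{-\theta}.
\end{align}
Define
\[
\nu(dt)=\frac{1_{\cR\cap G}(t)}{q(t)}\,dt,\qquad\cE=\iint\frac{\nu(ds)\,\nu(dt)}{|t-s|^\gamma},\qquad c(\beta)=\int_0^1\!\!\int_0^1\frac{ds\,dt}{|t-s|^\beta}.
\]
For $0\leq\beta<1$ we have $c(\beta)=2/((1-\beta)(2-\beta))$. So we may fix $\theta\in(0,1-\gamma)$ with $c(\theta)-1\leq\eps/32$. By \eqref{two},
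\[
\E\nu(1)=|G|\geq\tfrac12,\qquad\operatorname{Var}\nu(1)\leq c(\theta)-1,\qquad\E\cE\leq c(\gamma+\theta)<\infty.
\]
By the inequalities of Chebyshev and Markov, with probability at least $1-\eps$,
\begin{align}\label{good}
\nu(1)\geq\tfrac14\qquad\text{and}\qquad\cE\leq2c(\gamma+\theta)/\eps.
\end{align}
Let $(I_i)$ be nonempty bounded open intervals covering $\cR\cap G$, and put $A_i=I_i\setminus\bigcup_{j<i}I_j$. The sets $A_i$ are disjoint, so the Cauchy--Schwarz inequality gives
\[
\nu(1)^2=\Big(\sum_i\nu(A_i)\Big)^2\leq\Big(\sum_i\frac{\nu(A_i)^2}{|I_i|^\gamma}\Big)\Big(\sum_i|I_i|^\gamma\Big)\leq\cE\sum_i|I_i|^\gamma.
\]
On the event \eqref{good}, it follows that $\Lambda_\gamma(\cR\cap G)\geq\eta:=\eps/(32\,c(\gamma+\theta))$. Neither $\theta$ nor $\eta$ depends on $h$ or $G$.\qed

\end{document}
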